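\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\pd}{\operatorname{\mathsf{pd}}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\ann}{\operatorname{\mathsf{ann}}}
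\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\im}{\operatorname{\mathsf{im}}}
\newcommand{\m}{\text{-}\mathsf{mod}}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title{Symmetry of $\tau$-regular modules over $\tau$-tilting finite and self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeifer asked whether the $\tau$-regular and the $\tau^-$-regular modules over a finite-dimensional algebra coincide as soon as they do so generically, that is, on the level of irreducible components of module varieties. Bobi\'nski and Schr\"oer proved this for monomial algebras and for algebras of finite global dimension. We give a positive answer for all $\tau$-tilting finite algebras, and for a class of algebras containing all self-injective algebras without loops. In both cases it is enough that the $\tau$-rigid and the $\tau^-$-rigid modules coincide. In the second case this hypothesis even forces the two $E$-invariants to agree on every module. The question for arbitrary algebras is not settled here.
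\end{abstract}

\maketitle

\section{Introduction}

The Auslander--Reiten formulas compute the self-extensions of a module $M$ in two ways, one using $\tau M$ and the other using $\tau^-M$. Accordingly, $\dim\Ext^1_A(M,M)$ has two natural upper bounds,
\[
E(M)=\dim\Hom_A(M,\tau M)\qquad\text{and}\qquad E^-(M)=\dim\Hom_A(\tau^-M,M).
\]
These $E$-invariants came to prominence in the work of Derksen, Weyman and Zelevinsky on cluster algebras \cite{DWZ}, where they were shown to agree over Jacobian algebras (see \cite{GHLS} for the general case). The modules with $E(M)=0$ are the $\tau$-rigid modules of Adachi, Iyama and Reiten \cite{AIR}.

Both invariants also bound the codimension $c(M)$ of the orbit of $M$ in its module variety. The module $M$ is called $\tau$-regular if $c(M)=E(M)$, and $\tau^-$-regular if $c(M)=E^-(M)$. The irreducible components whose generic module is $\tau$-regular were introduced by Geiss, Leclerc and Schr\"oer \cite{GLS} and parametrised by Plamondon \cite{Pl}. More recently, Bobi\'nski and Schr\"oer characterised the individual $\tau$-regular modules \cite{BS1}, and began a systematic comparison of the theories for $\tau$ and $\tau^-$ \cite{BS2}, continued in \cite{BHS}. We consider the following symmetry conditions, of which the first three are numbered as in \cite{BS2}.

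\begin{center}
\begin{tabular}{cl}
(S1) & $E(M)=E^-(M)$ for every module $M$, that is, $A$ is \emph{$E$-symmetric};\\
$\Downarrow$ & \\
(S2) & the $\tau$-regular and the $\tau^-$-regular modules coincide;\\
$\Downarrow$ & \\
(S3) & the generically $\tau$-regular and the generically $\tau^-$-regular components coincide;\\
$\Downarrow$ & \\
(S0) & the $\tau$-rigid and the $\tau^-$-rigid modules coincide.
\end{tabular}
\end{center}

The first implication cannot be reversed. Whether (S3) implies (S2) is a question of Pfeifer, recorded as an open problem in \cite[Section 1.4]{BS2}. The difficulty is that (S3) only gives two dense open subsets of the same component, and nothing evidently forces them to be equal. The answer is positive for monomial algebras and for algebras of finite global dimension, where (S1), (S2) and (S3) are equivalent \cite{BS2}.

Our aim is to answer the question for two further classes of algebras, assuming only the weakest condition (S0). Our first main result is the following.

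\begin{ThmA}\textnormal{(see Theorem~\ref{thmA})}
Let $A$ be a $\tau$-tilting finite algebra over an algebraically closed field. Then the conditions \textnormal{(S0)}, \textnormal{(S2)} and \textnormal{(S3)} are equivalent.
\end{ThmA}

This covers all representation-finite algebras, and many tame and wild ones. In contrast with the cases treated in \cite{BS2}, condition (S1) cannot be added to the list, so the proof cannot pass through $E$-symmetry. Instead, we place a given $\tau$-regular module between two modules which are both tilting and cotilting over a suitable factor algebra. As an application, the contraction algebras of isolated compound Du Val singularities satisfy (S2) (see Example~\ref{exCY}).

Our second main result needs no finiteness assumption.

\begin{ThmB}\textnormal{(see Theorem~\ref{thmB})}
Let $A$ be a finite-dimensional algebra over an algebraically closed field whose quiver has no loops. Assume that every simple module of infinite projective dimension is a submodule of a projective module or a factor of an injective module. Then the conditions \textnormal{(S0)}, \textnormal{(S1)}, \textnormal{(S2)} and \textnormal{(S3)} are equivalent.
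\end{ThmB}

In particular, this applies to every self-injective algebra without loops. For those algebras, the four conditions hold exactly when $\Omega^2S\cong\tau^-S$ for all simple modules $S$ (see Corollary~\ref{corSI}). That $E$-symmetric self-injective algebras have this property was shown in \cite{BS2}.

We stress that these results do not answer Pfeifer's question for every algebra. Remark~\ref{remlimits} explains where the hypotheses are used.

The paper is organised as follows. In Section~\ref{secprel}, we fix the notation and state the results from $\tau$-tilting theory that we need. In Section~\ref{secfinite}, we attach two subcategories to an ideal, compare them in Proposition~\ref{propcompare}, and prove Theorem~A. Section~\ref{secex} contains examples. In Section~\ref{secloops}, we study the second syzygies of simple modules under (S0) and prove Theorem~B.

\section{Preliminaries}\label{secprel}

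Throughout, $k$ is an algebraically closed field and $A$ is a basic finite-dimensional $k$-algebra. We write $A\m$ for the category of finitely generated left $A$-modules, $D=\Hom_k(-,k)$ for the standard duality, and $\nu=D\Hom_A(-,A)$ for the Nakayama functor. The simple modules are $S_1,\dots,S_n$. For a module $M$ we set $d_i(M)=[M:S_i]$, and we denote by $|M|$ the number of its non-isomorphic indecomposable summands. The categories $\Fac M$ and $\Sub M$ consist of the factor modules and of the submodules, respectively, of the modules in $\add M$. If $\fa$ is an ideal of $A$, then we regard $(A/\fa)\m$ as a full subcategory of $A\m$. Standard facts on the Auslander--Reiten translation and on tilting modules of projective dimension at most one can be found in \cite{ASS}.

If $f\colon P_1\to P_0$ is a minimal projective presentation of $M$, then $\tau M=\ker\nu f$. Hence, for every module $N$, there is an exact sequence
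\begin{equation}\label{eqAR}
0\to\Hom_A(M,N)\to\Hom_A(P_0,N)\to\Hom_A(P_1,N)\to D\Hom_A(N,\tau M)\to0.
\end{equation}

\begin{Def}
Let $M\in A\m$. Let $c(M)$ be the maximal dimension of an irreducible component of the module variety containing $M$, minus the dimension of the orbit of $M$. The module $M$ is \textbf{$\tau$-rigid} if $E(M)=0$, and \textbf{$\tau$-regular} if $E(M)=c(M)$. A component is \textbf{generically $\tau$-regular} if its $\tau$-regular modules contain a dense open subset. The corresponding notions for $\tau^-$ are obtained by replacing $E$ with $E^-$.
\end{Def}

The implications (S1)$\Rightarrow$(S2)$\Rightarrow$(S3) follow from the definitions. To see that (S3) implies (S0), let $M$ be $\tau$-rigid. Then $\Ext^1_A(M,M)=0$, so the orbit of $M$ is open by Voigt's lemma. Thus $c(M)=0$, and the closure of the orbit is a generically $\tau$-regular component. By (S3), the orbit contains a $\tau^-$-regular module, and so $E^-(M)=c(M)=0$. The converse inclusion is dual. All four conditions are preserved on passing from $A$ to $A^{op}$.

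We use the following description of $\tau$-regular modules.

\begin{Theorem}\label{thmBS}\textnormal{(\cite[Theorem 1.1]{BS1})}
Let $f\colon P_1\to P_0$ be a minimal projective presentation of $M$. Then $M$ is $\tau$-regular if and only if $f$ has maximal rank among the elements of $\Hom_A(P_1,P_0)$.
\end{Theorem}

By \cite[Proposition 5.8]{AS}, a module $M$ is $\tau$-rigid if and only if $\Ext^1_A(M,\Fac M)=0$. The algebra $A$ is \textbf{$\tau$-tilting finite} if it has only finitely many indecomposable $\tau$-rigid modules up to isomorphism. We need two properties of these algebras.

\begin{Theorem}\label{thmDIJ}\textnormal{(\cite{AIR,DIJ})}
Let $A$ be $\tau$-tilting finite.
\begin{enumerate}[\normalfont(i)]
\item Every torsion class in $A\m$ is of the form $\Fac T$, where $T$ is $\tau$-rigid and is a tilting module over $A/\ann T$.
\item For all projective modules $P_0$ and $P_1$, there is a map $f'\colon P_1\to P_0$ whose orbit under $\mathsf{Aut}(P_0)\times\mathsf{Aut}(P_1)$ is open in $\Hom_A(P_1,P_0)$. It is the direct sum of the minimal projective presentation of a $\tau$-rigid module $M$, an isomorphism, and a map $P\to0$ with $\Hom_A(P,M)=0$.
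\end{enumerate}
\end{Theorem}

Part (i) combines the fact that all torsion classes are functorially finite \cite{DIJ} with \cite[Proposition 2.2 and Theorem 2.7]{AIR}. For (ii), every element of $K_0(\mathsf{proj}\,A)$ is the class of a two-term presilting complex \cite{DIJ}. The two terms of a minimal such complex have no common summand, so adding an isomorphism gives a presilting complex $P_1\to P_0$. The presilting condition says that the tangent map of the orbit map is surjective, and the stated decomposition is given by \cite[Section 3]{AIR}.

Finally, we recall mutation, in the form for $\tau^-$. It is the dual of \cite[Theorems 2.18 and 2.30]{AIR}, with the indecomposability statement due to Zhang \cite{Zh}.

\begin{Theorem}\label{thmmut}
Let $X\oplus U$ be a basic $\tau^-$-rigid module with $|X\oplus U|=n$, where $X$ is indecomposable and $X\notin\Sub U$. Let $Y$ be the kernel of a minimal right $\add U$-approximation of $X$.
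\begin{enumerate}[\normalfont(i)]
\item If $U$ is not sincere, then $Y=0$.
\item If $U$ is sincere, then $Y$ is indecomposable. Up to isomorphism, $X$ and $Y$ are the only indecomposable modules $Z\notin\add U$ for which $Z\oplus U$ is $\tau^-$-rigid.
\end{enumerate}
\end{Theorem}

\section{$\tau$-regular modules over $\tau$-tilting finite algebras}\label{secfinite}

In this section, we prove Theorem~A. We start with two subcategories on which the $E$-invariants are computed by extension groups over a factor algebra.

\begin{Def}
Let $\fa$ be an ideal of $A$ and write $B=A/\fa$. We define
\begin{align*}
\mathcal P(\fa)&=\{X\in B\m\mid \pd_BX\le1,\ \fa\otimes_AX=0\},\\
\mathcal I(\fa)&=\{X\in B\m\mid \id_BX\le1,\ \Hom_A(\fa,X)=0\}.
\end{align*}
\end{Def}

Since $D(DX\otimes_A\fa)\cong\Hom_A(\fa,X)$, the duality $D$ identifies $\mathcal I(\fa)$ with the category $\mathcal P(\fa)$ formed over $A^{op}$. Observe also that $\Tor_1^A(B,X)\cong\fa\otimes_AX$ for every $B$-module $X$.

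\begin{Lemma}\label{lemE}
Let $B=A/\fa$ and $X\in B\m$. Let $f\colon P_1\to P_0$ be a minimal projective presentation of $X$ over $A$. The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item $X\in\mathcal P(\fa)$ if and only if $B\otimes_Af$ is injective.
\item If $X\in\mathcal P(\fa)$, then $E(X)=\dim\Ext^1_B(X,X)$.
\item If $X\in\mathcal I(\fa)$, then $E^-(X)=\dim\Ext^1_B(X,X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $W=\im f$. The map $B\otimes_Af$ is the composite
\[
B\otimes_AP_1\xrightarrow{\ p\ }B\otimes_AW\xrightarrow{\ j\ }B\otimes_AP_0.
\]
The map $p$ is a projective cover over $B$, because $\ker f$ lies in the radical of $P_1$. The map $j$ has kernel $\Tor_1^A(B,X)\cong\fa\otimes_AX$ and cokernel $X$. Therefore $jp$ is injective exactly when $\fa\otimes_AX=0$ and $B\otimes_AW$ is projective over $B$. If the first condition holds, then $B\otimes_AW$ is the syzygy of $X$ over $B$. This proves (i).

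For $X\in\mathcal P(\fa)$, the map $B\otimes_Af$ is thus a projective resolution of $X$ over $B$. So the cokernel of $\Hom_A(f,X)=\Hom_B(B\otimes_Af,X)$ is $\Ext^1_B(X,X)$, and (ii) follows from \eqref{eqAR}. Assertion (iii) is dual.
\end{proof}

\begin{Lemma}\label{lemrigid}
Let $M\in A\m$ and $\fa=\ann M$. If $M$ is $\tau$-rigid, then $M\in\mathcal P(\fa)$. If $M$ is $\tau^-$-rigid, then $M\in\mathcal I(\fa)$.
\end{Lemma}

\begin{proof}
By duality, it suffices to prove the first claim. Write $B=A/\fa$. As $M$ is faithful over $B$, we have $DB\in\Fac M$. Hence
\[
D(\fa\otimes_AM)\cong D\Tor_1^A(B,M)\cong\Ext^1_A(M,DB)=0.
\]
For a $B$-module $X$, the cosyzygy $\Omega_B^{-1}X$ lies in $\Fac DB\subseteq\Fac M$. It follows that
\[
\Ext^2_B(M,X)\cong\Ext^1_B(M,\Omega_B^{-1}X)\subseteq\Ext^1_A(M,\Omega_B^{-1}X)=0,
\]
and so $\pd_BM\le1$.
\end{proof}

The next step is to show that every $\tau$-regular module belongs to one of the categories $\mathcal P(\fa)$.

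\begin{Lemma}\label{lemregular}
Let $A$ be $\tau$-tilting finite and let $V$ be a $\tau$-regular module. Then there exists a $\tau$-rigid module $M$ such that $V\in\mathcal P(\ann M)$.
\end{Lemma}

\begin{proof}
Let $f\colon P_1\to P_0$ be a minimal projective presentation of $V$. Choose $f'$, $M$ and $P$ as in Theorem~\ref{thmDIJ}(ii), and write $\fa=\ann M$ and $B=A/\fa$. The orbit of $f'$ is dense, so $f'$ has maximal rank, say $r$. By Theorem~\ref{thmBS}, the map $f$ has rank $r$ as well. In particular, $\dim V=\dim M$.

The set of maps $u\in\Hom_A(P_1,P_0)$ with $\dim(\im u+\fa P_0)\le r$ is closed. It contains the orbit of $f'$, since $\fa M=0$ and $\fa P_0$ is stable under $\mathsf{Aut}(P_0)$. Hence it contains $f$. As $\rk f=r$, we infer that $\fa P_0\subseteq\im f$. So $V$ is a $B$-module.

The condition $\Hom_A(P,M)=0$ gives $B\otimes_AP=0$. By Lemmas~\ref{lemrigid} and~\ref{lemE}(i), the map $B\otimes_Af'$ is therefore injective. The maps $B\otimes_Af$ and $B\otimes_Af'$ have the same source and target, and their cokernels $V$ and $M$ have the same dimension. Thus $B\otimes_Af$ is injective too, and $V\in\mathcal P(\fa)$ by Lemma~\ref{lemE}(i).
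\end{proof}

So far, we have not used any symmetry condition. It enters in the following comparison.

\begin{Prop}\label{propcompare}
Let $A$ be a $\tau$-tilting finite algebra satisfying \textnormal{(S0)}. Let $M$ be a $\tau$-rigid module and write $\fa=\ann M$. Then $\mathcal P(\fa)=\mathcal I(\fa)$.
\end{Prop}

\begin{proof}
Write $B=A/\fa$. By (S0), the module $DM$ is $\tau$-rigid over $A^{op}$, and its annihilator is $\fa$. So, by duality, it is enough to show that $\mathcal P(\fa)\subseteq\mathcal I(\fa)$.

Consider the category
\[
\mathcal T=\{X\in A\m\mid\fa\otimes_AX=0\}.
\]
It is a torsion class, because $\fa\otimes_A-$ is right exact. It is contained in $B\m$, because $\fa X$ is a factor of $\fa\otimes_AX$. It contains $M$ by Lemma~\ref{lemrigid}, and hence it contains $DB$. Let $\mathcal T'\subseteq\mathcal T$ be the smallest torsion class in $A\m$ containing $DB$. By Theorem~\ref{thmDIJ}(i), there are $\tau$-rigid modules $T$ and $T'$ with
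\[
\mathcal T=\Fac T\qquad\text{and}\qquad\mathcal T'=\Fac T'.
\]
Both are $B$-modules generating $DB$. So both have annihilator $\fa$, and both are tilting $B$-modules. By (S0) they are $\tau^-$-rigid over $A$, and Lemma~\ref{lemrigid} yields
\begin{equation}\label{eqTT}
T,\ T'\in\mathcal I(\fa).
\end{equation}

Let $V\in\mathcal P(\fa)$. We use $T$ to verify the first condition in the definition of $\mathcal I(\fa)$, and $T'$ to verify the second.

Since $T$ is a tilting $B$-module, there is an exact sequence $0\to B\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$. By \eqref{eqTT} we have $\id_BT\le1$, and so $\id_BB\le2$. Consequently, every $B$-module of finite projective dimension has injective dimension at most two. As $V\in\mathcal T$, there is an exact sequence
\[
0\to X\to T''\to V\to0
\]
with $T''\in\add T$. The modules $T''$ and $V$ have projective dimension at most one over $B$, and hence so does $X$. Thus $\id_BX\le2$. For every $B$-module $N$, the exact sequence
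\[
0=\Ext^2_B(N,T'')\to\Ext^2_B(N,V)\to\Ext^3_B(N,X)=0
\]
now shows that $\id_BV\le1$.

Denote by $\tau_B$ the Auslander--Reiten translation of $B$. The inequality $\pd_BV\le1$ means that $\Hom_B(DB,\tau_BV)=0$. The $A$-modules $Y$ with $\Hom_A(Y,\tau_BV)=0$ form a torsion class containing $DB$, and this class contains $T'$ by the minimality of $\mathcal T'$. By the Auslander--Reiten formula over $B$, we obtain $\Ext^1_B(V,T')=0$. On the other hand, $T'$ is a cotilting $B$-module, since $\id_BT'\le1$, $\Ext^1_B(T',T')=0$ and $|T'|=|B|$. Therefore $V\in\Sub T'$. We have $\Hom_A(\fa,T')=0$ by \eqref{eqTT}, and it follows that $\Hom_A(\fa,V)=0$. We conclude that $V\in\mathcal I(\fa)$.
\end{proof}

We can now prove Theorem~A.

\begin{Theorem}\label{thmA}
Let $A$ be $\tau$-tilting finite. Then the conditions \textnormal{(S0)}, \textnormal{(S2)} and \textnormal{(S3)} are equivalent.
\end{Theorem}

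\begin{proof}
It remains to show that (S0) implies (S2). Let $V$ be $\tau$-regular. By Lemma~\ref{lemregular}, we have $V\in\mathcal P(\fa)$, where $\fa$ is the annihilator of a $\tau$-rigid module. By Proposition~\ref{propcompare}, we also have $V\in\mathcal I(\fa)$. Lemma~\ref{lemE} then gives
\[
E^-(V)=\dim\Ext^1_{A/\fa}(V,V)=E(V)=c(V).
\]
So $V$ is $\tau^-$-regular. The algebra $A^{op}$ is again $\tau$-tilting finite and satisfies (S0), which gives the reverse inclusion.
\end{proof}

\section{Examples}\label{secex}

We first illustrate the proof of Theorem~\ref{thmA} on a $\tau$-regular module which is not $\tau$-rigid and has infinite projective dimension.

\begin{Example}
Let $A$ be the radical square zero algebra of the cyclic quiver $1\to2\to3\to1$. Let $M$ be the projective module with top $S_1$ and socle $S_2$, and let $V=S_1\oplus S_2$. The variety of modules with dimension vector $(1,1,0)$ is an affine line, in which $V$ is the origin and the orbit of $M$ is the complement. So $c(V)=1$.

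Here $\fa=\ann M$ is the ideal generated by the vertex $3$, and $B=A/\fa$ is the path algebra of $1\to2$. The ideal $\fa$ is idempotent, so $\mathcal P(\fa)=\mathcal I(\fa)=B\m$. The modules in the proof of Proposition~\ref{propcompare} are $T=M\oplus S_2$ and $T'=M\oplus S_1$. Indeed, $V\in\Fac T\cap\Sub T'$, and $E(V)=E^-(V)=\dim\Ext^1_B(V,V)=1$.
\end{Example}

Condition (S0) is often much easier to check than (S2), as the next class of examples shows.

\begin{Example}\label{exCY}
Let $\mathcal C$ be a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category with a basic maximal rigid object $G$, and let $A=\End_{\mathcal C}(G)^{op}$. By \cite{CZZ,LX}, the $\tau$-rigid $A$-modules are exactly the modules $\mathcal C(G,X)$ with $X$ rigid. Apply the same result to the object $G[2]$ of $\mathcal C^{op}$. It shows that the $\tau$-rigid $A^{op}$-modules are exactly the modules
\[
\mathcal C(X,G[2])\cong D\,\mathcal C(G,X)
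\]
with $X$ rigid. Hence $A$ satisfies (S0). If $\mathcal C$ has only finitely many indecomposable rigid objects, then $A$ is $\tau$-tilting finite, and Theorem~\ref{thmA} shows that $A$ satisfies (S2).

This applies to the stable category of maximal Cohen--Macaulay modules over a complete local isolated compound Du Val singularity over $\mathbb C$ (see \cite{We,Au}). So the contraction algebras of these singularities satisfy (S2).
\end{Example}

\begin{Example}\label{exlocal}
The local algebra $k[x,y]/(x^2,y^2)$ is self-injective and $\tau$-tilting finite. It satisfies (S2) but not (S1) \cite[Section 1.4]{BS2}. Thus (S1) cannot be added to the conditions in Theorem~A, and loops cannot be allowed in Theorem~B.
\end{Example}

\section{$E$-symmetry of algebras without loops}\label{secloops}

Our aim in this section is to prove Theorem~B. For $M\in A\m$, we set
\begin{align*}
g_i(M)&=\dim\Ext^1_A(M,S_i)-\dim\Hom_A(M,S_i),\\
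h_i(M)&=\dim\Ext^1_A(S_i,M)-\dim\Hom_A(S_i,M).
\end{align*}
From \eqref{eqAR} and its dual we obtain the well-known formula
\begin{equation}\label{eqdefect}
E^-(M)-E(M)=\sum_{i=1}^n d_i(M)\bigl(h_i(M)-g_i(M)\bigr).
\end{equation}
Write $q_{ij}=\dim\Ext^1_A(S_i,S_j)$.

\begin{Def}
We call the vertex $i$ \textbf{balanced} if, for every $M\in A\m$,
\[
h_i(M)-g_i(M)=\sum_{j=1}^n(q_{ij}-q_{ji})\,d_j(M).
\]
\end{Def}

The duality $D$ interchanges $g_i$ with $h_i$, and $q_{ij}$ with $q_{ji}$. So a vertex is balanced for $A$ if and only if it is balanced for $A^{op}$. As the matrix $(q_{ij}-q_{ji})$ is skew-symmetric, \eqref{eqdefect} has the following consequence.

\begin{Lemma}\label{lembal}
If every vertex is balanced, then $A$ is $E$-symmetric.
\end{Lemma}

Fix a vertex $i$. Write $S=S_i$, let $P$ be its projective cover, and decompose ${}_AA=P\oplus U$. Choose a minimal projective presentation and a minimal injective copresentation
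\[
Q\xrightarrow{\ \beta\ }P\to S\to0,\qquad 0\to S\to\nu P\xrightarrow{\ \nu\alpha\ }\nu P',
\]
where $\alpha\colon P\to P'$ is a map between projective modules. The projective cover of $S_j$ occurs $q_{ij}$ times in $Q$ and $q_{ji}$ times in $P'$. Moreover, $\ker\beta=\Omega^2S$ and $\operatorname{coker}\alpha=\tau^-S$.

For Jacobian algebras, $g_i(M)$ and $h_i(M)$ are governed by the rank of one and the same linear map \cite{DWZ}. The next lemma produces such a map without a potential.

\begin{Lemma}\label{lemgamma}
Assume that $\id{}_AA\le1$ and $\Omega^2S\cong\tau^-S$. Then the vertex $i$ is balanced.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the composite $P'\twoheadrightarrow\tau^-S\cong\Omega^2S\hookrightarrow Q$. Then
\begin{equation}\label{eqproj}
P'\xrightarrow{\ \gamma\ }Q\xrightarrow{\ \beta\ }P\to S\to0
\end{equation}
is exact. Since $\Ext^1_A(\Omega S,A)\cong\Ext^2_A(S,A)=0$, every map $\Omega^2S\to A$ extends to $Q$. Hence the sequence
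\[
\Hom_A(Q,A)\to\Hom_A(P',A)\to\Hom_A(P,A)
\]
induced by $\gamma$ and $\alpha$ is exact. Applying $D$, we obtain the exact sequence
\begin{equation}\label{eqinj}
0\to S\to\nu P\xrightarrow{\ \nu\alpha\ }\nu P'\xrightarrow{\ \nu\gamma\ }\nu Q.
\end{equation}
Let $M\in A\m$, and let $\rho$ be the rank of $\Hom_A(\gamma,M)$. It is also the rank of the dual map $\Hom_A(M,\nu\gamma)$. Applying $\Hom_A(-,M)$ to \eqref{eqproj} and $\Hom_A(M,-)$ to \eqref{eqinj} gives
\[
h_i(M)=\sum_jq_{ij}\,d_j(M)-d_i(M)-\rho,\qquad g_i(M)=\sum_jq_{ji}\,d_j(M)-d_i(M)-\rho.
\]
The claim follows by subtracting.
\end{proof}

We now show that (S0) provides the required isomorphism.

\begin{Prop}\label{propperiod}
Assume that $A$ satisfies \textnormal{(S0)}. The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item $\id{}_AA\le1$ and $\pd{}_ADA\le1$.
\item If $q_{ii}=0$ and $S$ is a factor of an injective module, then $\Omega^2S\cong\tau^-S$.
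\end{enumerate}
\end{Prop}

\begin{proof}
(i) The module ${}_AA$ is $\tau$-rigid. By (S0), we get $\Hom_A(\tau^-A,A)=0$, which means that $\id{}_AA\le1$. The second inequality is dual.

(ii) Write $K=\tau^-S$. Since $q_{ii}=0$, both $Q$ and $P'$ belong to $\add U$. In particular, $\Hom_A(U\oplus K,S)=0$. The module $\tau(U\oplus K)$ is either $S$ or zero, so $U\oplus K$ is $\tau$-rigid. By (S0), both $U\oplus K$ and $U\oplus P$ are $\tau^-$-rigid.

The kernel of $\Hom_A(U,\nu\alpha)$ is $\Hom_A(U,S)=0$. So $\Hom_A(\alpha,U)$ is surjective, that is, $\alpha$ is a left $\add U$-approximation of $P$. Applying the left exact functor $\Hom_A(DA,-)$ to the copresentation of $S$ gives
\[
\ker\alpha\cong\Hom_A(DA,S)\neq0.
\]
It follows that $P\notin\Sub U$. Furthermore, every map $U\to P$ has its image in $\operatorname{rad}P$, and $Q\to\operatorname{rad}P$ is a projective cover. So $\beta$ is a minimal right $\add U$-approximation of $P$. Thus Theorem~\ref{thmmut} applies with $X=P$ and $Y=\Omega^2S$.

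If $U$ is not sincere, then $\Omega^2S=0$. In this case $\Hom_A(P,U)=0$, so $\alpha=0$. Hence $S$ is injective, and $K=0$ as well.

If $U$ is sincere, then $\Hom_A(P,U)\ne0$, so $\alpha\ne0$ and $S$ is not injective. Therefore $K$ is indecomposable and not projective. In particular, $K\notin\add U$ and $K\not\cong P$. As $U\oplus K$ is $\tau^-$-rigid, Theorem~\ref{thmmut}(ii) yields $K\cong\Omega^2S$.
\end{proof}

\begin{Theorem}\label{thmB}
Assume that the quiver of $A$ has no loops. Assume also that every simple module of infinite projective dimension is a submodule of a projective module or a factor of an injective module. Then the conditions \textnormal{(S0)}, \textnormal{(S1)}, \textnormal{(S2)} and \textnormal{(S3)} are equivalent.
\end{Theorem}

\begin{proof}
Suppose that (S0) holds. By Lemma~\ref{lembal}, it is enough to show that every vertex $i$ is balanced.

If $S_i$ is a factor of an injective module, then this follows from Proposition~\ref{propperiod} and Lemma~\ref{lemgamma}. If $S_i$ is a submodule of a projective module, then the same argument applies over $A^{op}$.

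In the remaining case, $\pd S_i$ is finite. From $\id{}_AA\le1$ we get $\id S_i\le1$, and then $\pd{}_ADA\le1$ gives $\pd S_i\le1$. So $\Omega^2S_i=0$ and $\nu\alpha$ is surjective. The sequences \eqref{eqproj} and \eqref{eqinj} are thus exact with $\gamma=0$, and the computation in the proof of Lemma~\ref{lemgamma} applies with $\rho=0$.
\end{proof}

\begin{Cor}\label{corSI}
Let $A$ be a self-injective algebra whose quiver has no loops. Then each of the conditions \textnormal{(S0)}, \textnormal{(S1)}, \textnormal{(S2)} and \textnormal{(S3)} holds if and only if $\Omega^2S\cong\tau^-S$ for every simple module $S$.
\end{Cor}

\begin{proof}
Every simple module is a factor of an injective module. So (S0) implies the stated isomorphisms by Proposition~\ref{propperiod}. These imply (S1) by Lemmas~\ref{lemgamma} and~\ref{lembal}.
\end{proof}

\begin{Remark}\label{remlimits}
We indicate what is missing for a complete answer to Pfeifer's question.

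In Section~\ref{secfinite}, $\tau$-tilting finiteness is used in two places. It ensures that every $\tau$-regular module has a presentation in the orbit closure of a presilting one, and that the torsion classes $\mathcal T$ and $\mathcal T'$ are generated by $\tau$-rigid modules. For a general algebra, neither property is available.

In Section~\ref{secloops}, the hypothesis on the simple modules ensures that $P\notin\Sub U$, or the dual statement, whenever $\pd S$ is infinite. This hypothesis does not follow from (S0). Consider the Jacobian algebra of two oriented triangles sharing one vertex, with the sum of the two $3$-cycles as potential. It is $E$-symmetric. However, the simple module at the common vertex has infinite projective dimension, and it occurs neither in the socle of $A$ nor in the top of $DA$. We do not know whether (S0) implies (S1) for all algebras without loops.
\end{Remark}

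\end{document}
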